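\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\g}{\bm{\gamma}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\U}{\bm{U}}
\newcommand{\I}{\bm{I}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\risk}{\operatorname{risk}}
\newcommand{\Var}{\operatorname{Var}}

\title{Accurate shrinkage priors force slow Gibbs sampling in high-dimensional regression and varying coefficient models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Posterior computation under shrinkage priors usually relies on a block Gibbs sampler, and much work has gone into making one iteration cost time linear in the number of covariates $p$. We show that no choice of accurate prior keeps the number of iterations from growing almost linearly in $p$ as well. In a well-conditioned linear model, suppose that the posterior has risk at most $R^2$ over $s$-sparse vectors. We prove that for some borderline signals it splits into two parts of constant mass, separated by a shell of mass $O(R^4/(sp))$. A sampler that alternates between a log-concave draw of the coefficients and updates of latent variables needs order $sp/R^4$ iterations to cross this shell, even when started in stationarity. The prior is arbitrary. For orthonormal designs, we construct priors that attain the bound up to a constant at every level of accuracy. At the minimax rate, the best possible relaxation time is therefore of exact order $p/\{s\log^2(p/s)\}$. Under a posterior tail condition, the obstruction extends to samplers with a collapsed global scale, and to varying coefficient models with more covariates than observations, irregular observation times and unknown within-subject covariance.
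\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Model set-up}

The nonparametric varying coefficient (NVC) model relates the response of subject $i$ at time $t_{ij}$ to $p$ covariates through
\begin{equation}\label{eq:nvc}
y_i(t_{ij})=\sum_{k=1}^p x_{ik}(t_{ij})\beta_k(t_{ij})+\varepsilon_i(t_{ij}),\qquad i=1,\dots,n,\quad j=1,\dots,m_i .
\end{equation}
There are $N=\sum_i m_i$ observations. The errors are Gaussian, independent between subjects, and possibly correlated within a subject. We are interested in large $p$, with at most $s$ of the functions $\beta_k$ nonzero. Expanding each $\beta_k$ in $d$ basis functions gives the linear model
\begin{equation}\label{eq:lin}
\Y=\U\g+\bm\varepsilon,\qquad \g\in\R^P,\quad P=dp .
\end{equation}
Ordinary sparse regression is the case of constant coefficients, with $d=1$.

Most shrinkage priors for $\g$ are mixtures. Examples are continuous spike-and-slab priors \cite{GM93}, the spike-and-slab lasso and its group version \cite{RG18,BMACB22}, and the horseshoe \cite{CPS10}. Given latent variables such as local scales, inclusion indicators and variance components, the posterior of $\g$ is Gaussian or log-concave. It is then natural to run a Gibbs sampler that alternates between $\g$ and the latent variables. Its running time is the cost of an iteration multiplied by the number of iterations. This paper is about the second factor. We ask whether some prior gives an accurate posterior together with a number of iterations that does not grow with $p$.

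\subsection{Related work}

The cost of an iteration is well studied. Bhattacharya, Chakraborty and Mallick \cite{BCM16} made the Gaussian draw linear in $p$. Further savings come from thresholding \cite{JOB20}, conjugate gradients \cite{NS18} and the reuse of earlier computations \cite{BMM22}. For the model \eqref{eq:nvc} with unknown within-subject covariance, Bai, Boland and Chen \cite{BBC19} introduced the nonparametric varying coefficient spike-and-slab lasso (NVC-SSL). They gave an exact Gibbs sampler costing $O(N^2dp)$ per iteration and an approximate one costing $O(Ndp)$, with the aim of uncertainty quantification that is linear in $N$ and $p$. Their paper is our starting point.

Less is known about the number of iterations. Polynomial upper bounds are available for the Bayesian lasso and for probit regression with Gaussian priors \cite{LZ24,CQ25,AZ25}, and Ascolani and Zanella \cite{AZ25} list sparsity-inducing priors as an open problem. Atchad\'e \cite{Atc19} proved polynomial mixing of a spike-and-slab sampler whose initial model contains every detectable covariate, and observed numerically that it stalls when some are missing. Yang, Wainwright and Jordan \cite{YWJ16} showed by example that posterior concentration does not imply rapid mixing. Each of these results concerns a particular prior.

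On the statistical side, the horseshoe attains the minimax rate in the normal means model \cite{PKV14}, whereas the Bayesian lasso and other light-tailed priors do not \cite{CSV15,BDPP16}. It is folklore that a narrow spike slows down the Gibbs sampler. Biswas, Bhattacharya, Jacob and Johndrow \cite{BBJJ22} went further and suggested that accuracy and computational feasibility are in conflict, because the features that make horseshoe-type posteriors accurate also make them hard to sample. To our knowledge, such a conflict has not been proved for all priors, and its size has not been determined.

\subsection{Our contributions}

We prove that the conflict exists and find its size. Write $R^2$ for the posterior risk and $\trel$ for the relaxation time of the sampler. The trade-off is
\[
R^4\,\trel\;\gtrsim\; sP .
\]
\begin{itemize}
\item We prove this inequality for every prior and every well-conditioned design, together with a version for arbitrary fixed designs (Theorem~\ref{thm:fixed}). The prior need not be a product, and it may have any hierarchical structure. The bottleneck separates two events of constant posterior probability, so a good initialization does not remove it.
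\item For orthonormal designs, we show that the inequality is sharp up to a constant over the whole range of $R$ (Theorem~\ref{thm:sharp}). The optimum is attained by a mixture of Laplace densities on a geometric ladder of scales.
\item In the same setting, we show that integrating $\g$ out of the update of a global scale does not help (Theorem~\ref{thm:global}).
\item For the NVC model with Gaussian covariates and unknown covariance, we prove the lower bound up to a factor $\log N$, with $p$ allowed to be much larger than $N$ (Theorem~\ref{thm:nvc}). The number of iterations is governed by $p$ and not by the rank of the design.
\end{itemize}
The upper bound is proved only for orthonormal designs. Section~\ref{sec:disc} describes the samplers that fall outside the lower bounds.

Section~\ref{sec:samplers} defines the samplers and reduces slow mixing to a geometric property of the posterior. Section~\ref{sec:known} treats known covariance and Section~\ref{sec:unknown} treats the NVC model. All proofs are in the appendices.

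Throughout, $C$ and $c$ are positive universal constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\circ$ for the entrywise product. The integral of $f$ against a measure $\nu$ is $\nu(f)$. For symmetric matrices, $\bm A\succeq\bm B$ means that $\bm A-\bm B$ is positive semidefinite.

\section{Block samplers and traps}\label{sec:samplers}

\subsection{The class of samplers}

In this section the data are fixed, and $\Pi(\cdot\mid\Y)$ is the posterior of $\g$.

\begin{definition}\label{def:block}
Let $\widetilde\Pi$ be a distribution of $(\g,\bm\xi)$, with $\bm\xi$ in a standard Borel space. Suppose that its $\g$-marginal is the posterior and that the conditional law of $\g$ given $\bm\xi$ is almost surely log-concave. A \emph{block sampler} is a Markov chain in which an iteration consists of one exact draw of $\g$ from this conditional law, together with any number of $\widetilde\Pi$-preserving moves that leave $\g$ unchanged.
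\end{definition}

The definition covers the standard Gibbs sampler for any Gaussian or Laplace scale mixture, with any hyperpriors. It places no restriction on how the draw of $\g$ is computed. The exact sampler of \cite{BBC19} is a block sampler. There $\bm\xi$ collects the local variances, the indicators, the mixing weight, the random effects and the variance components.

Let $\g^{(0)}$ and $\g^{(1)}$ be consecutive states of the stationary chain. The \emph{relaxation time} is
\begin{equation}\label{eq:trel}
\trel=\sup_{g}\frac{\Var g(\g^{(0)})}{\frac12\,\E\{g(\g^{(1)})-g(\g^{(0)})\}^2},
\end{equation}
where $g$ ranges over nonconstant square-integrable functions. The denominator equals $\E\Var\{g(\g)\mid\bm\xi\}$, so $\trel\ge1$. For a two-block Gibbs sampler, $\trel$ is the inverse of the spectral gap.

\subsection{A nearly empty shell stops every block sampler}

\begin{definition}\label{def:trap}
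Let $\psi$ be an affine map from the coefficient space to a Euclidean space, and let $x>0$. The \emph{shell} of the set $A=\{\|\psi(\g)\|\le x\}$ is $H=\{x<\|\psi(\g)\|\le3x\}$. We call $A$ a \emph{$w$-trap} if
\[
0<\Pi(A\mid\Y)\le\tfrac34\qquad\text{and}\qquad\Pi(H\mid\Y)\le w\,\Pi(A\mid\Y).
\]
The trap is \emph{balanced} if also $\Pi(A\mid\Y)\ge\frac14$.
\end{definition}

Being a trap is a property of the posterior alone. The next result shows that it constrains all block samplers at once.

\begin{proposition}\label{prop:trap}
Let $A$ be a $w$-trap. Every block sampler has the following properties.
\begin{enumerate}
\item[(a)] $\trel\ge1/(4w)$.
\item[(b)] Started from $\widetilde\Pi(\cdot\mid A)$, the chain leaves $A$ within $T$ iterations with probability at most $Tw$.
\item[(c)] Started from $\widetilde\Pi$, the chain enters or leaves $A$ within $T$ iterations with probability at most $2Tw$.
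\end{enumerate}
\end{proposition}

The proof, given in Appendix~\ref{app:trap}, applies an inequality of Lov\'asz and Simonovits \cite{LS93} to each conditional law. Part (c) matters most for balanced traps. Suppose that we run the stationary chain for $T\le1/(8w)$ iterations. With probability at least $3/4$, the Monte Carlo estimate of $\Pi(A\mid\Y)$ is exactly $0$ or $1$, although the true value lies in $[1/4,3/4]$.

\section{The trade-off under known covariance}\label{sec:known}

\subsection{A lower bound for every prior}

Suppose that the error covariance in \eqref{eq:lin} is known. After whitening and rescaling, we may assume that $\bm\varepsilon\sim\Nor(\bm0,\I_N)$ and that the columns $\bm u_1,\dots,\bm u_P$ of $\U$ have unit norm. Let
\[
\kappa=\|\U\|_{\rm op}^2,\qquad \kappa_s=\max_{|S|\le s}\|\U_S\|_{\rm op}^2,
\]
where $\U_S$ consists of the columns indexed by $S$. Both equal $1$ for an orthonormal design. A prior $\Pi$ is any probability measure on $\R^P$, and it may depend on $\U$ and $s$. We measure its accuracy by
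\begin{equation}\label{eq:risk}
\risk(\Pi)=\sup_{\|\g^*\|_0\le s}\E_{\g^*}\int\|\U(\g-\g^*)\|^2\,\Pi(d\g\mid\Y).
\end{equation}
A vector with $s$ nonzero entries involves at most $s$ covariates. Hence a risk bound for NVC models with $s$ active covariates implies the same bound for \eqref{eq:risk}.

\begin{theorem}\label{thm:fixed}
There are universal constants $C_0$ and $C_1$ for which the following holds. Let $1\le s\le P/2$ and $R^2\ge s$, and let $\Pi$ be any prior with $\risk(\Pi)\le R^2$. Set
\[
\mu^2=\frac{C_0\kappa_sR^2}{s},\qquad w=\frac{C_1\kappa\kappa_sR^4}{sP},
\]
and suppose that $w\le1$. For a true vector $\g^*$, let $A_j=\{\g:|\bm u_j^\top\U(\g-\g^*)+\gamma_j^*|\le1/\mu\}$.
\begin{enumerate}
\item[(a)] There is an $s$-sparse $\g^*\in[0,\mu]^P$ under which, with probability at least $1/3$, some $A_j$ is a $w$-trap of posterior probability at most $1/4$.
\item[(b)] There is an $s$-sparse $\g^*\in[0,\mu]^P$ under which the expected number of $j\in\operatorname{supp}(\g^*)$ such that $A_j$ is a balanced $w$-trap is at least $s/(5\mu^2)$.
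\end{enumerate}
In particular, under the vector in (a), every block sampler has $\trel\ge c\,sP/(\kappa\kappa_sR^4)$ with probability at least $1/3$.
\end{theorem}

The proof is in Appendix~\ref{app:fixed}. Its idea is easiest to see for an orthonormal design, where $A_j=\{|\gamma_j|\le1/\mu\}$. The null coordinates share a total posterior second moment of at most $R^2$. A typical one therefore has mass $O(R^2\mu^2/P)$ outside $A_j$. On the other hand, a typical signal of size $\mu$ must pull the posterior out of $A_j$, since missing $s$ such signals would cost more than $R^2$. Adding a signal of size $h\le\mu$ multiplies the posterior density by $e^{h\gamma_j}$, and this factor is bounded on $\{|\gamma_j|\le3/\mu\}$. So as $h$ increases, the mass leaves $A_j$ without ever filling the shell.

The two sides of the trap lead to different conclusions about the covariate. The proof shows that the shell can be widened to $\{1/\mu<|\gamma_j|\le K/\mu\}$, for $K\ge3$, at the cost of a factor $e^{K-3}$ in $w$. Take $K=\frac12\log(1/w)$, with $R^2\asymp s\log(P/s)$ and $P/s$ large. Then nearly all of the mass outside $A_j$ lies at a distance at least $c\sqrt{\log(P/s)}$ from zero. One side says that the covariate is negligible, and the other says that it is significant. Part (a) and Proposition~\ref{prop:trap}(b) describe a chain that starts with a false negative. Part (b) describes a covariate about which the posterior is undecided.

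\subsection{The bound is sharp}

For $\lambda\ge1$ and an integer $L\ge0$, define the \emph{ladder prior}, under which the coordinates are independent with density
\begin{equation}\label{eq:ladder}
g=\sum_{l=0}^L\omega_lg_l,\qquad g_l(\gamma)=\frac{\lambda_l}{2}e^{-\lambda_l|\gamma|},\qquad\lambda_l=2^l\lambda,\qquad\omega_l=\frac{2^l}{2^{L+1}-1}.
\end{equation}
It places a sequence of intermediate Laplace densities between a slab and a spike. Its two-block Gibbs sampler alternates between $\g$ and the vector of component labels.

\begin{theorem}\label{thm:sharp}
There is a universal constant $C$ for which the following holds. Let $\U^\top\U=\I_P$, $1\le s\le P/2$ and $R^2\ge Cs\log(eP/s)$. Then
\[
\inf\ \sup_{\Y}\ \trel\;\asymp\;\max\Big\{1,\frac{sP}{R^4}\Big\},
\]
where the infimum is over all priors with $\risk(\Pi)\le R^2$ and all block samplers for their posteriors. The order is attained by the two-block Gibbs sampler for a ladder prior.
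\end{theorem}

The proof is in Appendix~\ref{app:sharp}. At the minimax rate $R^2\asymp s\log(eP/s)$, the optimal relaxation time is of order
\[
\frac{P}{s\log^2(eP/s)} .
\]
At the other end of the range, a bounded relaxation time requires a risk of order at least $\sqrt{sP}$.

\subsection{Collapsing the global scale}

Consider a global-local prior, under which the $\gamma_j$ are independent $\Nor(0,\tau\xi_j)$ variables given $(\tau,\bm\xi)\in(0,\infty)^{P+1}$. The joint prior of $(\tau,\bm\xi)$ is arbitrary. Recent samplers update $\tau$ with $\g$ integrated out \cite{JOB20,BBJJ22,CDN26}, which Definition~\ref{def:block} does not allow. Call a chain an \emph{alternating sampler} if an iteration consists of one move that leaves $\bm\xi$ unchanged and any number of moves that leave $\g$ unchanged, all of which preserve the joint posterior. The first move may be an exact joint draw of $(\tau,\g)$ given $\bm\xi$.

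\begin{theorem}\label{thm:global}
There is a universal constant $C$ for which the following holds. Let $\U^\top\U=\I_P$, $1\le s\le P/2$ and $R^2\ge s$. Let $\Pi$ be a global-local prior such that $\risk(\Pi)\le R^2$ and
\[
\sup_{\|\g^*\|_0\le s}\E_{\g^*}\Pi(\|\g-\g^*\|^2>R^2\mid\Y)\le\delta .
\]
Set $\mu^2=C_0R^2/s$ and $w=C\{R^4/(sP)+\delta R^2/s\}$, and suppose that $w\le1$. Then there is an $s$-sparse $\g^*$ under which the expected number of $j\in\operatorname{supp}(\g^*)$ with both of the following properties is at least $s/(10\mu^2)$.
\begin{enumerate}
\item[(i)] The event $\{|\gamma_j|\le1/\mu\}$ has posterior probability in $[1/4,3/4]$.
\item[(ii)] Every stationary alternating sampler enters or leaves this event in one iteration with probability at most $w$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:global}. It shows that, up to a small posterior probability, $\gamma_j$ is large exactly when $\xi_j$ is among the largest local variances. Changing $\tau$ does not change this ranking.

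\section{Varying coefficient models with unknown covariance}\label{sec:unknown}

\subsection{A lower bound with more covariates than observations}

Since $\kappa\ge P/N$, the bound in Theorem~\ref{thm:fixed} is at most of order $sN/R^4$ when $P>N$. We now show that for Gaussian covariates the obstruction still grows with $p$, and that it persists when the covariance is estimated.

The observation times are fixed and arbitrary. Let $\bm x_k\in\R^N$ and $\bm b_k\in\R^N$ contain the values of the $k$th covariate and of $\beta_k$ at these times, and let $\bm b=(\bm b_1,\dots,\bm b_p)$. The analyst fits the model
\begin{equation}\label{eq:fit}
\Y\sim\Nor\Big(\sum_{k=1}^p\bm x_k\circ\bm b_k,\ \bm\Sigma\Big),
\end{equation}
using any prior on $(\bm b,\bm\Sigma)$, with $\bm\Sigma$ positive definite, that does not depend on the covariates or the responses. This includes spline, Gaussian process and tree priors for the coefficient functions, and any model for the within-subject covariance. For NVC-SSL with fixed hyperparameters, $\bm b_k$ is a linear function of the $k$th block of $\g$, and $\bm\Sigma$ is the covariance obtained by integrating out the functional random effects.

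We require accuracy only on a small class $\mathcal T_s$ of data-generating distributions. In this class, the covariate values are i.i.d.\ $\Nor(0,1)$. The true functions are constants $\beta_k^*\equiv a_k$, with $\|\bm a\|_0\le s$ and $\|\bm a\|\le1$. The errors are i.i.d.\ $\Nor(0,\sigma_*^2)$ with $\sigma_*^2\in[1,2]$, independently of the covariates. Define
\[
\mathcal G=\Big\{(\bm b,\bm\Sigma):\ \sum_k\|\bm b_k-\bm b_k^*\|^2\le R^2,\quad\bm\Sigma\succeq\tfrac14\I_N,\quad\Big\|\Y-\sum_k\bm x_k\circ\bm b_k\Big\|^2\le9N\Big\}.
\]
Our assumption is that
\begin{equation}\label{eq:contract}
\E\,\Pi(\mathcal G^c\mid\text{data})\le\delta\qquad\text{for every distribution in }\mathcal T_s .
\end{equation}
The first condition in $\mathcal G$ is contraction at rate $R/\sqrt N$ in the empirical $L^2$ norm. The other two ask that the posterior neither grossly underestimate the noise nor grossly misfit the data. Contraction results with $R^2$ of order $s\log p$ and exponentially small $\delta$ are known for continuous shrinkage priors in linear regression \cite{SL23}.

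\begin{theorem}\label{thm:nvc}
There are universal constants $C_2$ and $C$ for which the following holds. Suppose that \eqref{eq:contract} holds with $1\le s\le R^2\le N/C_2$. Set
\[
V=(R^2/s)^2\log N,\qquad w=CV(s/p+\delta),
\]
and suppose that $w\le1$. Then there is an $x>0$ such that the sets $A_k=\{\|\bm b_k\|\le x\}$ have the following properties.
\begin{enumerate}
\item[(a)] Under some distribution in $\mathcal T_s$, with probability at least $1/3$, some $A_k$ is a $w'$-trap with $w'=CVs/p+Ce^{CV}\delta$.
\item[(b)] Under some distribution in $\mathcal T_s$, and for some set $S$ of $s$ covariates, the expected number of $k\in S$ such that $A_k$ is a balanced $w$-trap is at least $s/(CV)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:nvc}. The argument for Theorem~\ref{thm:fixed} moves the response, which affects all coefficients when $p>N$. Here we keep the response fixed and rotate one covariate towards it. The resulting change in the likelihood is negligible wherever the coefficient of that covariate is small.

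Suppose that a prior attains the rate $R^2\asymp s(d+\log p)$ associated with $d$ basis functions, and that $\delta\le s/p$. Part (b) and Proposition~\ref{prop:trap} show that, with probability at least $c/V$, every block sampler needs
\[
\frac{c\,p}{s\,(d+\log p)^2\log N}
\]
iterations to estimate a posterior probability lying in $[1/4,3/4]$. An implementation that spends time of order $Ndp$ per iteration thus spends a total time that is quadratic in $p$, up to these factors.

\subsection{Two mixture components are far from optimal}

The preceding bounds hold for the best possible prior. The prior used in NVC-SSL can be much slower, because nothing lies between its spike and its slab. Write $\g=(\g_1,\dots,\g_p)$ with $\g_k\in\R^d$. Under the spike-and-slab group lasso prior \cite{BMACB22,BBC19}, the blocks are independent given $\theta$, with density $(1-\theta)\Psi(\cdot\mid\lambda_0)+\theta\Psi(\cdot\mid\lambda_1)$. Here $\Psi(\g_k\mid\lambda)\propto\lambda^de^{-\lambda\|\g_k\|}$, and we take $\theta\sim\mathrm{Beta}(1,p)$ as in \cite{BBC19}.

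\begin{proposition}\label{prop:ssgl}
Let $\U^\top\U=\I_P$ and $\bm\varepsilon\sim\Nor(\bm0,\I_N)$, and let $\bm y_k$ be the $k$th block of $\U^\top\Y$. Let $\varrho=\lambda_0/\lambda_1\ge4$ and $K=2\log\varrho$, and suppose that $\lambda_0\ge K\max\{\|\bm y_k\|,\sqrt d\}$. If $A=\{\|\g_k\|\le Kd/\lambda_0\}$ has posterior probability at most $3/4$, then it is a $w$-trap with $w=(C\varrho^{-1}\log\varrho)^d$.
\end{proposition}

The proof is in Appendix~\ref{app:ssgl}. If $\varrho$ is a fixed power of $p$ and $d\to\infty$, the relaxation time exceeds every polynomial in $p$ whenever these conditions hold for some $k$.

\section{Discussion}\label{sec:disc}

We have shown that an accurate sparse posterior must have nearly empty shells, and that block Gibbs samplers cross them slowly. Reducing the cost of the Gaussian draw cannot repair this, and neither can a new shrinkage prior. The obstruction appears at borderline signals, where uncertainty quantification is most needed. It is also hard to diagnose, since a chain that stays on one side of a balanced trap gives no sign of the other side. Our results concern least favorable signals, and the constants in our proofs are large. They do not conflict with the fast convergence that has been reported on particular datasets \cite{BBJJ22}.

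The lower bounds are not a hardness result for posterior sampling itself. They leave open moves that update a local scale or an indicator with its coefficient integrated out, and non-centered moves that change a local scale and its coefficient together. Methods outside the Gibbs framework can also be fast. For example, Kumar, Sarkar, Tian and Zhu \cite{KSTZ25} sample a spike-and-slab posterior in nearly linear time when the design is Gaussian, the signal is drawn from the prior, and $N\ge s^5\operatorname{polylog}(p)$. Our results show that an exact sampler with total cost linear in $p$ has to depart from the block scheme in some such way.

We have not treated priors that are tuned on the response, or chains that do not preserve the posterior, such as the approximate samplers of \cite{JOB20,BBC19}. It also remains open whether the bound in Theorem~\ref{thm:nvc} is attained when $p>N$, and what its exact dependence on $d$ should be.

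\appendix

\section{Proof of Proposition \ref{prop:trap}}\label{app:trap}

We use the following inequality of Lov\'asz and Simonovits \cite{LS93}; see also \cite{Gue99}. If a probability measure $\nu$ on a Euclidean space has a log-concave density, then for $x>0$ and $u\ge1$,
\[
\nu(\|\cdot\|>ux)\le\nu(\|\cdot\|>x)^{(u+1)/2}.
\]
The inequality extends to log-concave measures with lower-dimensional support. To see this, convolve with $\Nor(\bm0,\epsilon^2\I)$, apply it at radius $x+\eta$, and let $\epsilon\to0$ and then $\eta\to0$. Taking $u=3$ and $F=\nu(\|\cdot\|\le x)$ gives
\begin{equation}\label{eq:LS}
\nu(x<\|\cdot\|\le3x)\ge(1-F)-(1-F)^2=F(1-F).
\end{equation}

An affine image of a log-concave measure is log-concave, so \eqref{eq:LS} applies to the conditional law of $\psi(\g)$ given $\bm\xi$. In the stationary chain, $\g^{(0)}$ and $\g^{(1)}$ are i.i.d.\ given the value of $\bm\xi$ at the time of the draw. Therefore
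\[
Q:=\mathbb P(\g^{(0)}\in A,\ \g^{(1)}\notin A)=\E\big\{\widetilde\Pi(A\mid\bm\xi)\,\widetilde\Pi(A^c\mid\bm\xi)\big\}\le\Pi(H\mid\Y)\le w\,\Pi(A\mid\Y).
\]
Taking $g=1_A$ in \eqref{eq:trel} gives $\trel\ge\Pi(A\mid\Y)\Pi(A^c\mid\Y)/Q\ge1/(4w)$. The stationary chain makes a transition out of $A$ within $T$ iterations with probability at most $TQ$. Dividing by $\Pi(A\mid\Y)$ gives (b). Transitions into $A$ have the same probability $Q$, which gives (c).\hfill$\square$

\section{Proof of Theorem \ref{thm:fixed}}\label{app:fixed}

Take $C_0=2^{14}$ and $C_1=3200\,C_0$. Then $\mu\ge128$. Put $\epsilon_0=w/80=40\kappa R^2\mu^2/P$, so that $\epsilon_0\le1/80$.

\medskip\noindent\textbf{Step 1: a random signal.}
Draw distinct indices $j_1,\dots,j_s$ uniformly, and independently draw $h_1,\dots,h_s$ i.i.d.\ uniform on $[0,\mu]$. Let $\g^*=\sum_ih_i\bm e_{j_i}$. Write $k=j_1$, $h=h_1$, $\g^\circ=\g^*-h\bm e_k$, and
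\[
f(\g)=\bm u_k^\top\U(\g-\g^\circ).
\]
Then $A:=A_k=\{|f|\le1/\mu\}$ and $f-h=\bm u_k^\top\U(\g-\g^*)$. Hold $(k,\g^\circ,\bm\varepsilon)$ fixed, and let $\Pi_h$ be the posterior given $\Y=\U\g^\circ+h\bm u_k+\bm\varepsilon$. By the form of the Gaussian likelihood,
\begin{equation}\label{eq:tilt}
\Pi_h(d\g)\propto e^{hf(\g)}\,\Pi_0(d\g).
\end{equation}
The normalizing constant is finite for every real $h$, because the likelihood is bounded.

\medskip\noindent\textbf{Step 2: two moment bounds.}
Given $(\g^\circ,\bm\varepsilon)$, the posterior $\Pi_0$ is fixed and $k$ is uniform on $P-s+1$ indices. Since $\sum_j(\bm u_j^\top\bm v)^2\le\kappa\|\bm v\|^2$, the risk bound at $\g^\circ$ gives
\[
\E\,\Pi_0(f^2)\le\frac{\kappa R^2}{P-s+1}\le\frac{2\kappa R^2}{P}.
\]
The pairs $(j_i,h_i)$ are exchangeable, and $\sum_i(\bm u_{j_i}^\top\bm v)^2\le\kappa_s\|\bm v\|^2$. So the risk bound at $\g^*$ gives
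\[
\E\,\frac1\mu\int_0^\mu\Pi_h\big((f-h)^2\big)\,dh\le\frac{\kappa_sR^2}{s}=\frac{\mu^2}{C_0}.
\]
By Markov's inequality, there is an event $\mathcal E$, determined by $(k,\g^\circ,\bm\varepsilon)$ and of probability at least $9/10$, on which
\begin{equation}\label{eq:E}
\Pi_0(f^2)\le\frac{\epsilon_0}{\mu^2},\qquad\frac1\mu\int_0^\mu\Pi_h\big((f-h)^2\big)\,dh\le\frac{\mu^2}{512}.
\end{equation}
We work on $\mathcal E$ and write $F(h)=\Pi_h(A)$. Note that $F(0)\ge1-\epsilon_0$.

\medskip\noindent\textbf{Step 3: the shell stays nearly empty.}
For $h\in[0,\mu]$ and $K\ge3$, \eqref{eq:tilt} and \eqref{eq:E} give
\begin{equation}\label{eq:shell}
\frac{\Pi_h(1/\mu<|f|\le K/\mu)}{F(h)}\le e^{K+1}\,\frac{\Pi_0(A^c)}{\Pi_0(A)}\le\frac{e^{K+1}\epsilon_0}{1-\epsilon_0}\le e^{K-3}w .
\end{equation}
Also $F(h)>0$. Hence $A$ is a $w$-trap whenever $F(h)\le3/4$.

\medskip\noindent\textbf{Step 4: the mass leaves $A$.}
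By \eqref{eq:E}, the set
\[
D=\big\{h\in[\mu/2,\mu]:\Pi_h\big((f-h)^2\big)\le\mu^2/64\big\}
\]
has Lebesgue measure at least $3\mu/8$. For $h\in D$ we have $|f-h|\ge\mu/4$ on $A$, and so $F(h)\le1/4$. The actual amplitude is uniform on $[0,\mu]$ and independent of $(k,\g^\circ,\bm\varepsilon)$. Thus $A$ is a $w$-trap of mass at most $1/4$ with probability at least $\frac9{10}\cdot\frac38>\frac13$. Some fixed $\g^*$ does at least as well as this average, which proves (a).

\medskip\noindent\textbf{Step 5: it does not leave too quickly.}
Fix $\bar h\in D$ and let $m(h)=\Pi_h(f)$. By \eqref{eq:tilt}, $m$ is nondecreasing and $F'(h)=\Pi_h\big((f-m(h))1_A\big)$. We have $m(0)\ge-1/\mu$ and $m(\bar h)\le9\mu/8$. Consequently
\[
|F'(h)|\le1/\mu+9\mu/8\le2\mu\qquad\text{for }h\in[0,\bar h].
\]
Since $F(0)\ge3/4$ and $F(\bar h)\le1/4$, the set
\begin{equation}\label{eq:window}
W=\{h\in[0,\mu]:1/4\le F(h)\le3/4\}
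\end{equation}
has measure at least $1/(4\mu)$. So $A_{j_1}$ is a balanced $w$-trap with probability at least $\frac9{10}\cdot\frac1{4\mu^2}\ge\frac1{5\mu^2}$. The same holds for each $j_i$ by exchangeability. Summing over $i$ and choosing a $\g^*$ that does at least as well as the average proves (b). The last assertion follows from Proposition~\ref{prop:trap}(a).\hfill$\square$

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

The lower bound follows from Theorem~\ref{thm:fixed} when $C_1R^4\le sP$, and from $\trel\ge1$ otherwise.

For the upper bound, let $\rho^2\ge s\log(eP/s)$. Take the prior \eqref{eq:ladder} with $\lambda^2=\rho^2/s$, and let $L$ be the least nonnegative integer with $2^L\ge sP/\rho^4$. We show that $\risk(\Pi)\le C\rho^2$ and that $\trel\le600\cdot2^L$ for all data. The theorem follows on taking $\rho^2=R^2/C$. The vector $\U^\top\Y\sim\Nor(\g^*,\I_P)$ is sufficient and the posterior is a product. We therefore consider one coordinate $\gamma$ with observation $y$.

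\medskip\noindent\textbf{Risk at a null coordinate.}
The prior second moment is $v=\sum_l2\omega_l/\lambda_l^2\le\min\{2,\ 4\cdot2^{-L}/\lambda^2\}$. By symmetry and Jensen's inequality,
\[
\int e^{y\gamma-\gamma^2/2}g(\gamma)\,d\gamma\ge\int e^{-\gamma^2/2}g(\gamma)\,d\gamma\ge e^{-v/2}\ge e^{-1}.
\]
For $y\sim\Nor(0,1)$, the factor $e^{y\gamma-\gamma^2/2}$ has mean one. Hence $\E\,\Pi(\gamma^2\mid y)\le ev$. The null coordinates contribute at most $4eP2^{-L}/\lambda^2\le4e\rho^2$ in total.

\medskip\noindent\textbf{Risk at a nonzero coordinate.}
We have $\omega_0\le2g(\gamma)e^{\lambda|\gamma|}/\lambda\le2^L$ and $2^L/\omega_0\le2^{2L+1}$. Put $z=\gamma-y$, and let $\phi$ be the standard normal density. For every $y$,
\[
\Pi(e^{z^2/4}\mid y)\le2^{2L+1}\,\frac{\int\phi(z)e^{z^2/4+\lambda|z|}\,dz}{\int\phi(z)e^{-\lambda|z|}\,dz}\le2^{2L+1}\cdot2\sqrt2\,e^{\lambda^2+\lambda}.
\]
Jensen's inequality gives $\Pi(z^2\mid y)\le C(L+\lambda^2)$. Since $(\gamma-\gamma^*)^2\le2z^2+2(y-\gamma^*)^2$ and $L\le\log_2(2P/s)$, the nonzero coordinates contribute at most $Cs(L+\lambda^2)\le C\rho^2$.

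\medskip\noindent\textbf{Reduction to a hitting time.}
For a two-block Gibbs sampler, $1-1/\trel$ is the squared maximal correlation between the two blocks \cite{LWK94}. This quantity is symmetric in the blocks, and for independent pairs it equals the maximum over the pairs \cite{Wit75}. It is therefore enough to bound the relaxation time of the reversible chain that one label follows on $\{0,\dots,L\}$. We may assume that $L\ge1$.

Let $\zeta<1$ be the Perron eigenvalue of this chain killed at $0$. For any function $\varphi$, the Dirichlet form of $\varphi$ is at least $(1-\zeta)\E\{\varphi-\varphi(0)\}^2\ge(1-\zeta)\Var\varphi$. Moreover, $1/(1-\zeta)$ is the mean hitting time of $0$ from the quasi-stationary distribution. So the relaxation time is at most the largest mean hitting time of $0$.

\medskip\noindent\textbf{The worst case is $y=0$.}
Given the label $l$, the variable $r=|\gamma|$ has density proportional to $\cosh(yr)e^{-r^2/2-\lambda_lr}$. By the monotone likelihood ratio property, its law is stochastically increasing in $|y|$ and decreasing in $l$. Given $r$, the next label has probabilities proportional to $\omega_l\lambda_le^{-\lambda_lr}$, and this law is stochastically decreasing in $r$. The chain with observation $y$ can thus be coupled to stay at or below the chain with observation $0$. It suffices to treat $y=0$.

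\medskip\noindent\textbf{The hitting time at $y=0$.}
The stationary probability of a transition from $i-1$ to $i$ is
\[
c_i=\frac1Z\int e^{-\gamma^2/2}\,\frac{\omega_{i-1}g_{i-1}(\gamma)\,\omega_ig_i(\gamma)}{g(\gamma)}\,d\gamma,\qquad Z=\int e^{-\gamma^2/2}g(\gamma)\,d\gamma\le1 .
\]
Restrict the integral to $1\le\lambda_i|\gamma|\le2$. This set has length $2/\lambda_i$, and $|\gamma|\le1$ on it. We have
\[
\omega_lg_l(\gamma)=\tfrac12\omega_i\lambda_i\,4^{l-i}\exp(-2^{l-i}\lambda_i|\gamma|),\qquad\sum_{j\in\mathbb Z}4^je^{-2^j}\le2 .
\]
On this set, therefore, $g\le\omega_i\lambda_i$ and $\omega_{i-1}g_{i-1}\,\omega_ig_i\ge(\frac12\omega_i\lambda_i)^2e^{-3}/4$. It follows that $c_i\ge\omega_ie^{-7/2}/8\ge\omega_i/300$.

Regard the stationary transition probabilities as conductances. They sum to one, so the commute time between two states equals their effective resistance \cite[Chapter 10]{LP17}. By Rayleigh's monotonicity principle, every mean hitting time of $0$ is at most $\sum_{i=1}^L1/c_i\le600\cdot2^L$.\hfill$\square$

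\section{Proof of Theorem \ref{thm:global}}\label{app:global}

We keep the construction of Appendix~\ref{app:fixed}, with $\kappa=\kappa_s=1$ and $f(\g)=\gamma_k$. The relation \eqref{eq:tilt} holds for the joint posterior of $(\g,\tau,\bm\xi)$. Let $M=\lceil34\mu^2R^2\rceil$. If the constant in $w$ is large, then $w\le1$ implies both $M<P$ and $w_1:=C_1R^4/(sP)\le1$. Let $B$ be the event that $\xi_k$ is one of the $M$ largest local variances, with ties broken by index. Let $\mathcal L=\{\|\g-\g^*\|^2>R^2\}$.

Given $(\g^\circ,\bm\varepsilon)$, the index $k$ is uniform on at least $P/2$ values. Hence $\E\,\Pi_0(B)\le2M/P$. With probability at least $0.87$, the event $\mathcal E$ holds and in addition
\[
|\bm u_k^\top\bm\varepsilon|\le\mu,\qquad\Pi_0(B)\le200M/P,\qquad\frac1\mu\int_0^\mu\Pi_h(\mathcal L)\,dh\le100\,\delta .
\]
On this event, the set of $h$ in \eqref{eq:window} with $\Pi_h(\mathcal L)\le800\mu^2\delta$ has measure at least $1/(8\mu)$. Fix such an $h$. We show that $A$ and $B^c$ nearly coincide under $\Pi_h$.

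First, \eqref{eq:tilt} gives $\Pi_h(A\cap B)\le e^2\Pi_0(B)/\Pi_0(A)\le CM/P$.

Next consider $A^c\cap B^c$. Given $(\tau,\bm\xi)$, the $\gamma_j$ are independent $\Nor(v_jy_j,v_j)$, where $y_j=\bm u_j^\top\Y$ and $v_j=\tau\xi_j/(1+\tau\xi_j)$. Note that $|y_k|\le2\mu$. There are two cases.

Suppose that $\tau\xi_k\le1/(16\mu^2)$. Then $\gamma_k$ has conditional mean at most $1/(8\mu)$ in absolute value and standard deviation at most $1/(4\mu)$. So $A$ has conditional probability at least $1/2$. By \eqref{eq:LS}, the conditional probability of $A^c$ is at most twice that of the shell $H$. This case contributes at most $2\Pi_h(H)\le2w_1$, by \eqref{eq:shell}.

Suppose instead that $\tau\xi_k>1/(16\mu^2)$ and that $B^c$ holds. Then at least $M$ coordinates have $v_j\ge1/(17\mu^2)$. By Anderson's inequality \cite{And55}, a centered Gaussian measure gives no more mass to a shifted ball than to the centered one. Together with Chebyshev's inequality, this gives
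\[
\Pi_h(\mathcal L^c\mid\tau,\bm\xi)\le\mathbb P(\chi_M^2\le17\mu^2R^2)\le\mathbb P(\chi_M^2\le M/2)\le\tfrac12 .
\]
This case therefore has probability at most $2\Pi_h(\mathcal L)\le1600\mu^2\delta$.

Adding the three bounds shows that $\Pi_h(A\triangle B^c)\le w/2$, if the constant in $w$ is large. A move that fixes $\g$ does not change $1_A$. A move that fixes $\bm\xi$ does not change $1_B$, so it can change $1_A$ only if the state lies in $A\triangle B^c$ before or after the move. In stationarity, this has probability at most $w$. Thus (i) and (ii) hold for $j=k$ with probability at least $0.87/(8\mu^2)\ge1/(10\mu^2)$. We conclude by exchangeability, as in Appendix~\ref{app:fixed}.\hfill$\square$

\section{Proof of Theorem \ref{thm:nvc}}\label{app:nvc}

Take $C_2=10^7$ and define
\begin{gather*}
\mu^2=C_2R^2/s,\qquad\Lambda^2=2\log(100N),\qquad x=1/(42\Lambda\mu),\qquad M=\Lambda\mu^3,\\
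J=\lceil560\Lambda\mu M\rceil,\qquad h_j=j\mu/J\quad(0\le j\le J),\qquad\epsilon_0=50\{\delta+2R^2/(px^2)\}.
\end{gather*}
Then $J\le CV$ and $\epsilon_0\le C(\delta+Vs/p)$. If the constant in $w$ is large, then $w\le1$ implies $s\le p/2$, $\epsilon_0\le1/10$ and $50(J+1)\delta\le1/100$.

\medskip\noindent\textbf{Step 1: a coupling that moves one covariate.}
Draw distinct indices $k_1,\dots,k_s$ uniformly, and independently draw $j_1,\dots,j_s$ i.i.d.\ uniform on $\{0,\dots,J\}$. Set $a_{k_i}=h_{j_i}/\sqrt N$, set the other entries of $\bm a$ to zero, and let $\sigma_*^2=2-\|\bm a\|^2$. Since $\|\bm a\|^2\le s\mu^2/N\le1$, this distribution belongs to $\mathcal T_s$.

Write $k=k_1$. Let $\bm a^\circ$ be $\bm a$ with its $k$th entry set to zero, and let $\rho^2=2-\|\bm a^\circ\|^2$. Let $\bm z$, $\bm z'$ and the $\bm x_l$ for $l\ne k$ be independent $\Nor(\bm0,\I_N)$ vectors. Put
\[
\Y=\sum_{l\ne k}a_l^\circ\bm x_l+\rho\bm z,\qquad\bm x_k^{(j)}=\bm z\sin\varphi_j+\bm z'\cos\varphi_j,\qquad\varphi_j=\arcsin\frac{h_j}{\rho\sqrt N}.
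\]
Then $\bm x_k^{(j)}\sim\Nor(\bm0,\I_N)$. The vector $\rho\bm z-h_j\bm x_k^{(j)}/\sqrt N$ is independent of it and has covariance $(\rho^2-h_j^2/N)\I_N$. So $\Y$ and the covariates, with $\bm x_k=\bm x_k^{(j)}$, have the correct joint law for $j_1=j$. We call $j$ the level.

Let $L_j$, $Z_j$, $\Pi_j$ and $\mathcal G_j$ be the likelihood, the marginal likelihood, the posterior and the set $\mathcal G$ at level $j$. The prior is the same at all levels, and $0<Z_j<\infty$ almost surely. At level $j$ we have $\|\bm b_k^*\|=h_j$. Write $A=A_k$, let $H$ be its shell, and put $F_j=\Pi_j(A)$.

\medskip\noindent\textbf{Step 2: a good event.}
The law of the data at level $0$ does not depend on which of the $p-s+1$ available indices is $k$. On $\mathcal G_0$, at most $R^2/x^2$ of these indices $l$ have $\|\bm b_l\|>x$. Hence \eqref{eq:contract} gives $\E\,\Pi_0(A^c)\le\delta+2R^2/(px^2)$. In the same way, exchangeability of the pairs $(k_i,j_i)$ gives, for every $r>0$,
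\[
\E\,\frac1{J+1}\sum_{j=0}^J\Pi_j(\|\bm b_k-\bm b_k^*\|>r)\le\delta+\frac{R^2}{sr^2}.
\]
Also $\E\,\Pi_j(\mathcal G_j^c)\le\delta$ for each $j$. Therefore, with probability at least $0.91$, all of the following hold:
\begin{enumerate}
\item[(i)] $\max_i(z_i^2+z_i'^2)\le\Lambda^2$;
\item[(ii)] $\Pi_0(A^c)\le\epsilon_0$;
\item[(iii)] $\sum_j\Pi_j(\mathcal G_j^c)\le50(J+1)\delta\le1/100$;
\item[(iv)] $(J+1)^{-1}\sum_j\Pi_j(\|\bm b_k-\bm b_k^*\|>\mu/4)\le50\delta+800/C_2\le1/32$;
\item[(v)] $\sum_j\Pi_j(\|\bm b_k-\bm b_k^*\|>M)\le50(J+1)\{\delta+R^2/(sM^2)\}\le2/100$.
\end{enumerate}
Indeed, (i) fails with probability at most $Ne^{-\Lambda^2/2}=1/100$, and each of the others fails with probability at most $1/50$ by Markov's inequality. In (v) we used $50(J+1)R^2/(sM^2)\le50\cdot562/C_2$. This event is independent of the actual level $j_1$. We work on it from now on.

\medskip\noindent\textbf{Step 3: comparing two levels.}
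Since $\rho^2-\mu^2/N\ge1$, we have $|\varphi_i-\varphi_j|\le|h_i-h_j|/\sqrt N$. By (i), the entries of $\bm x_k^{(i)}-\bm x_k^{(j)}$ are at most $\Lambda|h_i-h_j|/\sqrt N$ in absolute value.

Let $\bm r_i$ and $\bm r_j$ be the residual vectors of a parameter $(\bm b,\bm\Sigma)\in\mathcal G_i\cup\mathcal G_j$ at the two levels. Suppose that $\Delta:=\Lambda|h_i-h_j|\,\|\bm b_k\|\le1$. Then $\|\bm r_i-\bm r_j\|\le\Delta/\sqrt N$. One of the two residuals has norm at most $3\sqrt N$, so $\|\bm r_i+\bm r_j\|\le7\sqrt N$. As $\bm\Sigma^{-1}\preceq4\I_N$, we obtain
\begin{equation}\label{eq:compare}
|\log L_i-\log L_j|=\tfrac12\big|(\bm r_i-\bm r_j)^\top\bm\Sigma^{-1}(\bm r_i+\bm r_j)\big|\le14\Delta .
\end{equation}

\medskip\noindent\textbf{Step 4: the shell stays nearly empty.}
Compare levels $0$ and $j$. On $A\cup H$ we have $\Delta\le3\Lambda\mu x=1/14$, so the right side of \eqref{eq:compare} is at most $1$. By (ii) and (iii), $\Pi_0(A\cap\mathcal G_0)\ge3/4$. Therefore
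\begin{equation}\label{eq:Fj}
F_j\ge\frac{Z_0}{eZ_j}\,\Pi_0(A\cap\mathcal G_0)\ge\frac{Z_0}{4Z_j},\qquad\Pi_j(H\cap\mathcal G_j)\le\frac{eZ_0}{Z_j}\,\Pi_0(H)\le\frac{eZ_0}{Z_j}\,\epsilon_0 .
\end{equation}
Combining these bounds with (iii) gives
\begin{equation}\label{eq:Hj}
\Pi_j(H)\le11\epsilon_0F_j+50(J+1)\delta .
\end{equation}

\medskip\noindent\textbf{Step 5: adjacent levels are close.}
Let $G=(\mathcal G_j\cup\mathcal G_{j+1})\cap\{\|\bm b_k\|\le M+\mu\}$. By (iii) and (v), both $\Pi_j(G)$ and $\Pi_{j+1}(G)$ are at least $0.97$. For levels $j$ and $j+1$, we have $\Delta\le2\Lambda\mu M/J\le1/280$ on $G$. So $|\log L_{j+1}-\log L_j|\le1/20$ there. The measures $\Pi_j(\cdot\mid G)$ and $\Pi_{j+1}(\cdot\mid G)$ are then within $1/10$ in total variation, and $0.97\,Z_{j+1}\le e^{1/20}Z_j$. It follows that
\begin{equation}\label{eq:slow}
|F_{j+1}-F_j|\le0.16,\qquad Z_{j+1}\le2Z_j .
\end{equation}
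By \eqref{eq:Fj}, $F_j\ge2^{-J}/4$ at every level.

\medskip\noindent\textbf{Step 6: conclusion.}
At least $(J+1)/2$ levels have $h_j\ge\mu/2$, and at these levels $\|\bm b_k-\bm b_k^*\|>\mu/4$ on $A$. By (iv), at most $(J+1)/8$ levels have $\Pi_j(\|\bm b_k-\bm b_k^*\|>\mu/4)>1/4$. So at least $3(J+1)/8$ levels have $F_j\le1/4$. At each of them, \eqref{eq:Hj} shows that $A$ is a trap with parameter
\[
11\epsilon_0+200(J+1)2^J\delta\le w' .
\]
The actual level is one of these with probability at least $0.91\cdot3/8>1/3$. Averaging over the random truth proves (a).

Finally, $F_0\ge3/4$ and $F_j\le1/4$ for some $j$. By \eqref{eq:slow}, some level has $F_j\in[1/4,3/4]$. At that level, \eqref{eq:Hj} shows that $A$ is a balanced trap with parameter $11\epsilon_0+200(J+1)\delta\le w$. Thus $A_{k_1}$ is a balanced $w$-trap with probability at least $0.91/(J+1)$. By exchangeability, the expected number of balanced $w$-traps among $A_{k_1},\dots,A_{k_s}$ is at least $0.91\,s/(J+1)\ge s/(CV)$. Averaging over the random truth proves (b).\hfill$\square$

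\section{Proof of Proposition \ref{prop:ssgl}}\label{app:ssgl}

Let $\bar\theta$ be the probability that $\g_k$ comes from the slab, given the observations $\bm y_l$ for $l\ne k$. Given the other $p-1$ inclusion indicators, this probability is at most $p/(2p)$. Hence $\bar\theta\le1/2$. The marginal posterior density of $\g_k$ is proportional to
\[
e^{\bm y_k^\top\g_k-\|\g_k\|^2/2}\big\{(1-\bar\theta)\Psi(\g_k\mid\lambda_0)+\bar\theta\,\Psi(\g_k\mid\lambda_1)\big\}.
\]
Put $x=Kd/\lambda_0$, so that $x\|\bm y_k\|\le d$ and $x^2\le d$. The exponential factor is at most $e^{3d}$ on the shell $H$ and at least $e^{-3d/2}$ on $A$.

Under $\Psi(\cdot\mid\lambda)$, the norm $\|\g_k\|$ has a gamma distribution with shape $d$ and rate $\lambda$. By the Chernoff bound, the spike gives $A^c$ a probability of at most $2^de^{-\lambda_0x/2}=(2/\varrho)^d\le1/2$. The slab gives $A\cup H$ a probability of at most $(3\lambda_1x)^d/d!\le(3eK/\varrho)^d$. Therefore
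\[
\frac{\Pi(H\mid\Y)}{\Pi(A\mid\Y)}\le2e^{9d/2}\big\{(2/\varrho)^d+(3eK/\varrho)^d\big\}\le(C\varrho^{-1}\log\varrho)^d .
\]
Since $\Pi(A\mid\Y)>0$, the proposition follows.\hfill$\square$

\end{document}
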